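\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newcommand{\dgm}{\operatorname{dgm}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Wasserstein Stability and Minimax Estimation of Persistence Diagrams of Multivariate Hölder Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the persistence diagram of a noisy signal is easier to estimate than the signal, the error being measured in the Wasserstein distance $W_p$. For $\alpha$-Hölder functions on $[0,1]^d$ and $p>d/\alpha$, we prove the sharp stability inequality $W_p(\dgm(f),\dgm(g))^p\lesssim\int|f-g|^{p-d/\alpha}$, in which an integral replaces the usual sup-norm. In nonparametric regression, it corresponds to the rate $r_n=n^{-(\alpha-d/p)/(2\alpha+d)}$. We show that $r_n$ is the minimax rate for the diagram when $\alpha>d$, and that it can be beaten, in every homological degree, when $\alpha<d$. For $\alpha\le1$, $p>2+2d/\alpha$ and the degrees $0$ and $d-1$, the minimax rate is exactly $r_n(\log n)^{-1/p}$ if $d\ge3$. The same holds for $d=2$ up to a power of $\log\log n$.
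\end{abstract}

\section*{Introduction}

The persistence diagram of a signal records only the levels at which the components, cycles and cavities of its sublevel sets appear and disappear. A basic question in Topological Data Analysis is whether discarding everything else makes estimation easier. The usual analysis cannot tell. It estimates the signal and then applies a stability theorem \citep{CEH07,Chazal09}, so the diagram simply inherits the rate of the signal.

For the bottleneck distance and Hölder signals, this analysis gives the optimal rate $(\log n/n)^{\alpha/(2\alpha+d)}$ \citep{BCKL,Hen24a}. The work of \citet{Hen24a}, which is our starting point, argues that much can be gained by leaving it behind. It shows that the same rate survives for piecewise Hölder signals, which cannot be estimated in sup-norm. Other irregular classes are treated by \citet{BMT17} and \citet{Hen24b,Hen24c}. All these results concern the bottleneck distance, which sees only the worst matched bar.

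The Wasserstein distances $W_p$ add up the errors on all bars, and they are often preferred in applications. Their theory is less developed. The stability theorem of \citet{CEHM10} for Lipschitz functions, extended to Hölder functions by \citet{Perez20}, bounds $W_p$ by a power of $\|f-g\|_\infty$. \citet{ST20} obtain an $\ell^p$ bound, for functions on a fixed finite cell complex. \citet{BPPPSS} bound the number of long bars of a Sobolev function. Convergence in $W_p$ has been studied for \v{C}ech diagrams of point clouds \citep{ACD24}. For signals on a continuous domain, we know of no sharp stability theorem in terms of an integral norm, and of no minimax rate in $W_p$.

This paper provides both. It shows that, even for continuous signals, the diagram can be strictly easier to estimate than the signal, and that the smoothness $\alpha=d$ separates the two behaviours.

\subsection*{Framework}

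\textbf{Regularity assumptions.} Let $d\ge2$, $\alpha>0$, $L>0$ and $k=\lceil\alpha\rceil-1$. The class $\Sigma=\Sigma(\alpha,L)$ consists of the functions $f\in C^k([0,1]^d)$ whose partial derivatives of order at most $k$ are bounded by $L$, and whose derivatives of order $k$ are $(L,\alpha-k)$-Hölder.

\medskip\noindent
\textbf{Statistical model.} We observe $X_i=f(x_i)+\sigma\varepsilon_i$ at the $n=N^d$ points $x_i$ of $\{1/N,\dots,1\}^d$. The $\varepsilon_i$ are independent standard Gaussian variables and $\sigma>0$ is fixed.

\medskip\noindent
\textbf{Risk.} We write $\dgm_s(f)$ for the diagram in degree $s\in\{0,\dots,d-1\}$ of the sublevel sets of $f$, and $\dgm(f)$ for the collection of these diagrams. Throughout, $1\le p<\infty$ and $p>d/\alpha$. Without the last condition, uniformly consistent estimation is impossible (see Section \ref{sec:lower}). We set
$$q=p-\frac d\alpha,\qquad r_n=n^{-\frac{\alpha-d/p}{2\alpha+d}},\qquad
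\cR_{n,s}=\inf_{\widehat D}\ \sup_{f\in\Sigma}\ \E\,W_p\big(\widehat D,\dgm_s(f)\big).$$
Estimators may be randomized and may depend on $\alpha,L,\sigma,p$. Implicit constants depend only on these parameters and $d$, and $n$ is assumed large.

\subsection*{Contribution}

Our first result is deterministic.

\begin{thm}\label{thm:stab}
(i) For all $f,g\in\Sigma(\alpha,L)$,
$$W_p\big(\dgm(f),\dgm(g)\big)^p\le C_{d,\alpha,p}\,L^{d/\alpha}\int_{[0,1]^d}|f-g|^{p-d/\alpha}.$$
(ii) Let $m>d/p$ be an integer. If $f$ and $g$ have norm at most $R$ in the Sobolev space $W^{m,p}([0,1]^d)$, then
$$W_p\big(\dgm(f),\dgm(g)\big)\le C_{d,m,p}\,R^{\frac d{mp}}\,\|f-g\|_{L^p}^{1-\frac d{mp}}.$$
\end{thm}

Inequality (i) is attained, up to the constant, by any number of bumps at any scale. It singles out the $L^q$ loss on the signal as the counterpart of $W_p$. The minimax rate for that loss is $n^{-\alpha/(2\alpha+d)}$ \citep{Stone82}, and inserting it in (i) gives $r_n$. In this sense, the diagram is as hard as the signal when $\cR_{n,s}\asymp r_n$, and strictly easier when $\cR_{n,s}=o(r_n)$.

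\begin{thm}\label{thm:upper}
(i) The piecewise polynomial least squares estimator $\widehat u$, which is a histogram if $\alpha\le1$, satisfies $\sup_{f\in\Sigma}\E\,W_p(\dgm(\widehat u),\dgm(f))\lesssim r_n$.

(ii) If $\alpha<d$, there is $c>0$ such that $\cR_{n,s}\lesssim r_n(\log n)^{-c}$ for every $s$.

(iii) If $\alpha\le1$, $p>2+2d/\alpha$ and $s\in\{0,d-1\}$, then $\cR_{n,s}\lesssim r_n(\log n)^{-1/p}$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $s\in\{0,\dots,d-1\}$.

(i) If $\alpha>d$, then $\cR_{n,s}\gtrsim r_n$.

(ii) For every $\alpha>0$, we have $\cR_{n,s}\gtrsim r_n(\log n)^{-1/p}$ if $d\ge3$. If $d=2$, there is $C$ such that $\cR_{n,s}\gtrsim r_n(\log n)^{-1/p}(\log\log n)^{-C}$.
\end{thm}

These theorems give the polynomial order of $\cR_{n,s}$ in all cases. They also give the exact rates
$$\cR_{n,s}\asymp\begin{cases}r_n&\text{if }\alpha>d,\\ r_n(\log n)^{-1/p}&\text{if }\alpha\le1,\ p>2+2d/\alpha,\ s\in\{0,d-1\},\ d\ge3.\end{cases}$$
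For images ($d=2$), the degrees $0$ and $d-1$ make up the whole diagram.

The threshold $\alpha=d$ is that of the Morse--Sard theorem. At resolution $h$, a signal has up to $h^{-d}$ bars and there are $h^{-\alpha}$ distinguishable levels. If $\alpha>d$, each bar can have a level of its own and must be estimated separately. If $\alpha<d$, many bars share a level. The diagram does not record where they are located, so errors on them can compensate.

Section \ref{sec:back} contains the topological background. Sections \ref{sec:stab}, \ref{sec:upper} and \ref{sec:lower} prove Theorems \ref{thm:stab}, \ref{thm:upper} and \ref{thm:lower}, and each indicates the origin of the ideas it uses. Section \ref{sec:disc} lists what remains open. Technical lemmas are proved in the appendices.

\section{Topological background}\label{sec:back}

\subsection{Diagrams and distances}

Homology is taken over a fixed field. We refer to \citet{CSGO16} for the construction of diagrams, which are defined for all continuous functions on the cube. A point $(b,t)$ of a diagram is called a bar, of length $t-b$. The function $f$ has exactly one infinite bar, $(\min f,\infty)$, in degree $0$.

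The distance $W_p(D,D')$ is the infimum of $(\sum\|x-y\|_\infty^p)^{1/p}$ over the matchings of $D$ and $D'$. Matchings respect degrees, points may be matched with the diagonal, and $\infty-\infty=0$. The case $p=\infty$ is the bottleneck distance $d_b$. By algebraic stability \citep{Chazal09}, if $F_t\subset G_{t+\varepsilon}$ and $G_t\subset F_{t+\varepsilon}$ for all $t$, the diagrams of the filtrations $F$ and $G$ are at bottleneck distance at most $\varepsilon$.

If $D$ is finite and $d_b(D_m,D')\to0$, then
\begin{equation}\label{eq:fatou}
W_p(D,D')\le\liminf_m W_p(D,D_m).
\end{equation}
To see this, extract a subsequence along which the partners of the points of $D$ converge, and apply Fatou's lemma to the other points.

The distance $W_p$ extends to measures on $\{b<t<\infty\}$ that integrate $(t-b)^p$. Matchings are then replaced by plans, that is, measures on pairs of points of $\{b\le t\}$ whose marginals are the given ones off the diagonal. The extension is a metric, it agrees with $W_p$ on diagrams \citep{DL21}, and $W_p^p$ is convex because plans can be averaged. We write $\|\cdot\|_1$ for the total variation norm.

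We also use filtrations indexed by a discrete set $T\subset\R$, and write $t^-$ and $t^+$ for the neighbours of $t$ in $T$. The bar $(b,t)$ is alive at the indices in $[b,t)$. Restricting the filtration to $T'\subset T$ rounds both endpoints of each bar up to $T'$ and deletes the bars that reach the diagonal.

\subsection{Endpoints of semialgebraic filtrations}

For a filtration $F$ with finitely many bars, $\End(F)$ is the multiset of the finite endpoints of its bars, in all degrees. We use the following standard consequence of Hardt's triviality theorem \citep[Section 9.3]{BCR98}, applied with the coefficients as parameters.

\medskip\noindent
\textbf{(SA)} The maximum of at most $2^d$ polynomials of degree at most $k$, on a possibly degenerate box of $\R^d$, has at most $C_{d,k}$ bars.

\begin{lmm}\label{lem:end}
Let $F^1,\dots,F^m$ be filtrations by compact semialgebraic sets, empty for small indices. Suppose that $F^I=\bigcap_{i\in I}F^i$ has finitely many bars for every nonempty $I$. Then so does $F=\bigcup_iF^i$, and $\End(F)\subset\biguplus_I\End(F^I)$ as multisets.
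\end{lmm}

\begin{proof}
Finitely many compact semialgebraic sets can be triangulated simultaneously. The relative Mayer--Vietoris sequence and induction on $m$ therefore give, for $a<b$,
$$\dim H_*(F_b,F_a)\le\sum_I\dim H_*(F^I_b,F^I_a).$$
Hence the homology of $F$ changes only at the finitely many endpoints of the $F^I$. For any filtration, $\dim H_*(F_b,F_a)$ is the number of bars alive at exactly one of $a$ and $b$. To compare the multiplicities of a value $c$, take $(a,b)=(c-\eta,c+\eta)$ with $\eta$ small, or $(a,b)=(c^-,c)$ in the discrete case.
\end{proof}

\section{Stability}\label{sec:stab}

This section proves Theorem \ref{thm:stab}. We follow the bars along a linear homotopy, as \citet{CEM06} and \citet{ST20} do on finite complexes. Polynomial approximation and Mayer--Vietoris gluing were used to count bars by \citet{BPPPSS}, building on \citet{Yomdin83}. Here they serve to bound the speed of each endpoint.

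A finite partition $\cP$ of $[0,1]^d$ into closed dyadic cubes $Q$, of sides $h_Q$, is \emph{graded} if $h_Q\le\Lambda h_{Q'}$ whenever $Q\cap Q'\neq\emptyset$. Here $\Lambda$ is a constant depending only on $d$ and $\alpha$. Each cube then meets a bounded number of others. A family $P=(P_Q)_{Q\in\cP}$ of polynomials of bounded degree defines the function $u_P(x)=\min_{Q\ni x}P_Q(x)$. We write $\|\cdot\|_Q$ for the sup-norm on $Q$.

\begin{prp}\label{prp:poly}
Let $\cP$ be graded. Then $u_P$ has $O(|\cP|)$ bars, and for any two families $P,P'$,
$$W_p\big(\dgm(u_P),\dgm(u_{P'})\big)^p\lesssim\sum_{Q\in\cP}\|P_Q-P'_Q\|_Q^p.$$
\end{prp}

\begin{proof}
For $\theta\in[0,1]$, let $P^\theta=(1-\theta)P+\theta P'$ and $D(\theta)=\dgm(u_{P^\theta})$. For each set $I$ of cubes with nonempty intersection, let $D^I(\theta)$ be the diagram of $\max_{Q\in I}P^\theta_Q$ on $\bigcap_{Q\in I}Q$, and let $\varepsilon_I=\max_{Q\in I}\|P_Q-P'_Q\|_Q$. Each cube belongs to a bounded number of such sets.

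The sublevel sets of $u_{P^\theta}$ are the unions $\bigcup_Q\{x\in Q:P^\theta_Q(x)\le t\}$. By (SA) and Lemma \ref{lem:end}, each $D^I(\theta)$ has $O(1)$ bars and
\begin{equation}\label{eq:incl}
\End(D(\theta))\subset\biguplus_I\End(D^I(\theta)).
\end{equation}
This proves the first claim. By bottleneck stability, $\phi(\theta)=W_p(D(0),D(\theta))$ is then Lipschitz.

The vector formed by the cardinalities of $D(\theta)$ and of all the $D^I(\theta)$ takes finitely many values. A subset of $\R$ has countably many isolated points. So almost every $\theta$ is a point of differentiability of $\phi$ and a limit of parameters $\theta'\ne\theta$ with the same vector. Fix such a $\theta$, and let $E$ be the finite set of the endpoints of all the $D^I(\theta)$.

For such $\theta'$ close to $\theta$, the optimal bottleneck matchings send no bar at time $\theta$ to the diagonal. The cardinalities agree, so they are bijections. If $\theta'$ is close enough, they match each endpoint $e$ at time $\theta'$ with the point of $E$ nearest to $e$. In particular $\dist(e,E)\le\varepsilon_I|\theta-\theta'|$ for $e\in\End(D^I(\theta'))$. Using \eqref{eq:incl} at time $\theta'$,
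$$W_p(D(\theta),D(\theta'))^p\le\sum_{e\in\End(D(\theta'))}\dist(e,E)^p\le\sum_I\ \sum_{e\in\End(D^I(\theta'))}\dist(e,E)^p\lesssim|\theta-\theta'|^p\sum_I\varepsilon_I^p.$$
Thus $|\phi'|^p\lesssim\sum_Q\|P_Q-P'_Q\|_Q^p$ almost everywhere, and we integrate.
\end{proof}

For $f\in\Sigma$, let $f_\cP$ be the function defined by the Taylor polynomials of degree $k$ of $f$ at the centres of the cubes. Each of them is within $CLh_Q^\alpha$ of $f$ on its cube.

\begin{lmm}\label{lem:approx}
Let $f\in\Sigma$ and let $\cP$ be graded. Then $W_p(\dgm(f),\dgm(f_\cP))^p\lesssim\sum_{Q\in\cP}h_Q^{\alpha p}$. Moreover, for $0<a\le1$, $f$ has $O(a^{-d/\alpha})$ bars longer than $a$.
\end{lmm}

\begin{proof}
Let $\cP_m$ be obtained by subdividing every cube $m$ times. It is graded, and $f_{\cP_m}$ is also piecewise polynomial on $\cP_{m+1}$. By Proposition \ref{prp:poly},
$$W_p\big(\dgm(f_{\cP_m}),\dgm(f_{\cP_{m+1}})\big)^p\lesssim2^{m(d-\alpha p)}\sum_{Q\in\cP}h_Q^{\alpha p}.$$
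Since $\alpha p>d$, the triangle inequality and \eqref{eq:fatou} give the first claim. For the second, take $\cP$ uniform with $O(a^{-d/\alpha})$ cubes and $\|f-f_\cP\|_\infty<a/2$, and use bottleneck stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(i) By homogeneity, assume $L=1$, and put $w=f-g$. Comparing $w$ with its Taylor polynomial on a cube $Q$ gives, for $R\ge1$,
\begin{equation}\label{eq:growth}
|w(y)|\le C_1\big(R^k\|w\|_Q+(Rh_Q)^\alpha\big)\quad\text{whenever }\dist_\infty(y,Q)\le Rh_Q.
\end{equation}
Fix a large constant $A>\max(2,2C_1)$, and call $Q$ \emph{active} if $\|w\|_Q\ge Ah_Q^\alpha$. The unit cube is not active. Subdivide it repeatedly, stopping at a cube when it is active or has side $2^{-J}$. Let $\cP$ be the resulting partition. The parent of a cube $Q\in\cP$ is not active, so $\|w\|_Q\le A(2h_Q)^\alpha$.

This partition is graded. Indeed, suppose that $Q,Q'\in\cP$ meet and that $h_{Q'}=2Rh_Q$ with $R\ge1$. Then $Q'$ is active, and \eqref{eq:growth} applied to the parent of $Q$ gives $A\le C_1(AR^{k-\alpha}+1)$. Hence $R^{\alpha-k}\le2C_1$.

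Apply Lemma \ref{lem:approx} to $f$ and $g$, and Proposition \ref{prp:poly} to $f_\cP$ and $g_\cP$. This gives
$$W_p(\dgm(f),\dgm(g))^p\lesssim\sum_{Q\in\cP}h_Q^{\alpha p}\le\sum_{Q\in\cP\text{ active}}h_Q^{\alpha p}+2^{J(d-\alpha p)}.$$
On an active cube, $w$ is within $Ch_Q^\alpha$ of a polynomial of degree $k$. The modulus of this polynomial exceeds half of its maximum on a fixed proportion of $Q$. If $A$ is large enough, $|w|\ge h_Q^\alpha$ on that part of $Q$. So $h_Q^{\alpha p}=h_Q^{d+\alpha q}\lesssim\int_Q|w|^q$. Summing and letting $J\to\infty$ proves (i).

(ii) On each cube of the uniform dyadic partition of side $h$, let $P_Qf$ be the $L^2$ projection of $f$ on the polynomials of degree less than $m$. The Sobolev embedding, the Bramble--Hilbert lemma and scaling give
$$\|f-P_Qf\|_Q\lesssim h^{m-d/p}\|f\|_{W^{m,p}(Q)},\qquad\|P_Qf-P_Qg\|_Q\lesssim h^{-d/p}\|f-g\|_{L^p(Q)}.$$
Proposition \ref{prp:poly} and the telescoping argument of Lemma \ref{lem:approx} yield
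$$W_p(\dgm(f),\dgm(g))\lesssim Rh^{m-d/p}+h^{-d/p}\|f-g\|_{L^p}.$$
It remains to take $h^m\asymp\|f-g\|_{L^p}/R$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

This section proves Theorem \ref{thm:upper}. We set $h=n^{-1/(2\alpha+d)}$, so that $r_n^p=h^{\alpha p-d}$.

\subsection{The least squares estimator}

Let $Q$ be a dyadic cube with $Nh_Q$ large. The design points in $Q$, assigned using half-open cubes, form a product grid of $n_Q\asymp nh_Q^d$ points. Let $(e_{Q,a})_a$ be an orthonormal basis of the polynomials of degree at most $k$ for the uniform probability on this grid. These polynomials are bounded on $Q$ by a constant, since the rescaled grid measures converge to the Lebesgue measure. The projection $\sum_a\langle f,e_{Q,a}\rangle e_{Q,a}$ reproduces polynomials, so it is within $Ch_Q^\alpha$ of $f$ on $Q$. The empirical coefficients $\langle X,e_{Q,a}\rangle$ are independent and Gaussian, with means $\langle f,e_{Q,a}\rangle$ and variance $\sigma^2/n_Q$.

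\begin{proof}[Proof of Theorem \ref{thm:upper}(i)]
Take a uniform dyadic partition of side $\asymp h$, and let $\widehat u$ be defined by the polynomials $\sum_a\langle X,e_{Q,a}\rangle e_{Q,a}$. By Proposition \ref{prp:poly} and Lemma \ref{lem:approx},
\[\E\,W_p(\dgm(\widehat u),\dgm(f))^p\lesssim h^{-d}\big(h^\alpha+(nh^d)^{-1/2}\big)^p\asymp r_n^p.\qedhere\]
\end{proof}

\subsection{Beyond the rate of the signal}

From now on $\alpha<d$, the degree $s$ is fixed, and $K=\log n$.

\medskip\noindent
\textbf{Proof outline.}
\begin{itemize}
\item We introduce \emph{ideal} estimators $u_j$ of $f$, with errors bounded by $\Delta_j=2^{-j}h^\alpha$. They are too accurate to be computed from the data.
\item The way bars move between $u_{j-1}$ and $u_j$ is encoded in a single diagram $\pi_j$. The expectations of the $\pi_j$ determine $\dgm_s(f)$ in $W_p$ (Lemma \ref{lem:chain}).
\item Up to a small proportion of its bars, $\pi_j$ is a sum of terms that each read few coefficients of the ideal estimators (Lemmas \ref{lem:block} and \ref{lem:comp}).
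\item The expectation of each term can be estimated from the real data by deconvolution. The variance is large, but it averages out because many bars share each level (Lemmas \ref{lem:kernel} and \ref{lem:est}).
\end{itemize}
Accepting a large variance to remove a bias is the principle behind the estimation of nonsmooth functionals \citep{LNS99,CL11} and of sorted distributions \citep{HJW18}.

\medskip\noindent
\textbf{Scales.} Let $\gamma=2+d/\alpha$ and fix $\varepsilon\in(0,1/2]$. The levels are the integers $j$ with
$$j_0=-\lceil\log_2K\rceil\le j\le J=\Big\lfloor\frac{\log_2K}{\gamma+3\varepsilon}\Big\rfloor.$$
Level $j$ uses the uniform partition whose side $h_j$ is the largest power of two below $c_1\Delta_j^{1/\alpha}$. It has $V_j=h_j^{-d}$ cubes, and
\begin{equation}\label{eq:scale}
\Delta_j^pV_j\asymp2^{-jq}r_n^p.
\end{equation}
A \emph{variable} of level $j$ is a triple $v=(j,Q,a)$, and we put $U_v=\langle f,e_{Q,a}\rangle$. We choose the constants $c_1$ and $c_2$ so small that any coefficients within $c_2\Delta_j$ of the $U_v$ define polynomials within $\Delta_j/7$ of $f$ on their cubes.

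Let $w_j\asymp2^{-\varepsilon|j|}$ be weights summing to one. For each observation $X$, draw independent $Z_j\sim\mathcal N(0,\sigma^2/w_j)$. The variables $X+Z_j-\sum_iw_iZ_i$ are independent, have the same mean as $X$, and have variances $\sigma^2/w_j$. We use the $j$-th copy at level $j$, and add noise to equalize the variances within each level. This gives independent observations
$$Y_v\sim\mathcal N\big(U_v,(c_2\Delta_j\tau_j)^2\big),\qquad\tau_j^2\asymp\frac1{w_jnh_j^d\Delta_j^2}\asymp2^{\gamma j+\varepsilon|j|}.$$

The next lemma replaces Gaussian noise by bounded noise, at a price that does not depend on the dimension. It is a Gaussian analogue of the fact that polynomials can be made robust to noise without a logarithmic loss \citep{BNRW07,Sherstov13}. We write $\varphi_\tau$ for the density of $\mathcal N(0,\tau^2)$ and set $\kappa(\tau)=\tau^2e^{-1/(20\tau^2)}$.

\begin{lmm}\label{lem:kernel}
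There are probability densities $\rho_\tau$ supported in $[-1,1]$, for $\tau>0$, and an absolute constant $C_0$ with the following property. Let $1\le\Theta\le B$, and let $t_1,\dots,t_m>0$ satisfy $\sum_i\kappa(t_i)\le B$ and $\max_it_i^2\le\Theta$. Then there is $\mathsf k\in L^1(\R^m)$ such that, for every $r\ge1$,
$$\|\mathsf k\|_1\le e^{C_0B},\qquad\Big\|\mathsf k*\bigotimes_i\varphi_{t_i}-\bigotimes_i\rho_{t_i}\Big\|_1\le C_r(\Theta/B)^r.$$
\end{lmm}

\noindent
\textbf{Ideal estimators.} Let $u_{j_0}$ be the piecewise polynomial function with the observed coefficients $Y_v$ of level $j_0$, and let
$$\cC=\{f'\in\Sigma:\ \|f'-u_{j_0}\|_\infty<\Delta_{j_0}/6\}.$$
Since $\tau_{j_0}^{-2}\gtrsim K^{3/2}$, we have $\mathbb P(f\notin\cC)=o(n^{-p})$. We now work conditionally on level $j_0$.

For $f\in\cC$ and $j>j_0$, let $u_j$ have the coefficients $A_v=U_v+c_2\Delta_j\xi_v$, where the $\xi_v$ are independent with density $\rho_{\tau_j}$. Then $\|u_j-f\|_\infty\le\Delta_j/6$ for all $j\ge j_0$, so $\|u_j-u_{j-1}\|_\infty\le\Delta_j/2$.

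Let $T_j=\Delta_j(\Z+1/2)$. The sets $T_{j-1}$ and $T_j$ are at distance $\Delta_j/2$ from each other. Therefore
$$G_t=\{u_{j-1}\le t\}\ \text{ for }t\in T_{j-1},\qquad G_t=\{u_j\le t\}\ \text{ for }t\in T_j$$
is a filtration indexed by $T=T_{j-1}\cup T_j$. Such mixed filtrations appear in \citet{Chazal09}. Let $\pi_j$ be the counting measure of its finite bars of degree $s$. Let $\mu_j$ be the same measure for $(\{u_j\le t\})_{t\in T_j}$. Their expectations over $\xi$ are denoted by $\bar\pi_j(f)$ and $\bar\mu_j(f)$.

\begin{lmm}\label{lem:chain}
For all $f,f'\in\cC$,
$$W_p\big(\bar\mu_J(f),\bar\mu_J(f')\big)^p\le\sum_{j_0<j\le J}(8\Delta_j)^p\,\|\bar\pi_j(f)-\bar\pi_j(f')\|_1.$$
\end{lmm}

\noindent
\textbf{Local rules.} Fix $\theta>0$ with $C_0\theta<(d-\alpha)/(4\alpha+2d)$. Put $B=\theta K$, and give level $j>j_0$ the budget $B_j=\lfloor w_jB/\kappa(\tau_j)\rfloor$. We also set $B_{j_0}=\infty$. Then
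\begin{equation}\label{eq:budget}
\frac1{B_j}\lesssim\frac{\exp(-c2^{|j|})}K\quad(j<0),\qquad\frac1{B_j}\lesssim\frac{2^{(\gamma+2\varepsilon)j}}K\le K^{-\varepsilon/(\gamma+3\varepsilon)}\quad(0\le j\le J).
\end{equation}
We fix $M=q+1$. The notation $K^C$ stands for a power of $K$ with a constant exponent.

\begin{defi}
A \emph{rule} is a measurable procedure that reads variables one at a time, choosing each in view of the previous answers, and returns a signed measure of norm at most $K^C$. It reads no variable twice, and at most $B_i$ variables of each level $i>j_0$. All their cubes lie within $K^Ch$ of a fixed base point. It may use $u_{j_0}$ freely.

We say that $\pi_j$ is \emph{local with error $\eta_j$} if there is a family of rules $F_r$, not depending on $f$, such that
$$\Big\|\pi_j-\sum_rF_r(A)\Big\|_1\le\eta_jV_j\qquad\text{for all }f\in\cC\text{ and all }\xi.$$
We require that each ball of radius $h$ contain the base points of at most $K^C$ rules, and that all outputs be supported in a common set $\Omega_j$ of at most $K^Ch^{-\alpha}$ points.
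\end{defi}

A rule returns $0$ on any sequence of answers for which its description below makes no sense or violates these constraints.

\begin{lmm}\label{lem:est}
If $\pi_j$ is local with error $\eta_j$, there is an estimator $\widehat\pi_j$, computed from $Y$, such that $\E\|\widehat\pi_j-\bar\pi_j(f)\|_1\lesssim(\eta_j+K^{-M})V_j$ for all $f\in\cC$.
\end{lmm}

\begin{lmm}\label{lem:block}
In every degree, $\pi_j$ is local with error $\eta_j\lesssim K^{-M}+\min(B_{j-1},B_j)^{-1/(3d)}$.
\end{lmm}

\begin{lmm}\label{lem:comp}
If $\alpha\le1$ and $s\in\{0,d-1\}$, then $\pi_j$ is local with error $\eta_j\lesssim K^{-M}+\sum_{j_0<i\le j}2^{j-i}/B_i$.
\end{lmm}

Lemmas \ref{lem:kernel}--\ref{lem:comp} are proved in Appendix \ref{app:upper}.

\begin{proof}[Proof of Theorem \ref{thm:upper}(ii) and (iii)]
For $f'\in\cC$, set
$$\mathcal E(f')=\sum_{j_0<j\le J}\Delta_j^p\,\|\widehat\pi_j-\bar\pi_j(f')\|_1.$$
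This is continuous for the sup-norm, because $\xi$ has a density and the numbers of bars are bounded. Let $\widehat f$ be the first element of a fixed dense sequence of $\Sigma$ that lies in $\cC$ and minimizes $\mathcal E$ up to $n^{-p}$. If $\cC$ is empty, put $\widehat f=0$. Our estimator is $\dgm_s(\widehat f)$. Its loss is bounded by Theorem \ref{thm:stab}, so the event $f\notin\cC$ is negligible.

Suppose $f\in\cC$. By Lemma \ref{lem:approx} and Proposition \ref{prp:poly}, $W_p(\dgm(f),\dgm(u_J))^p\lesssim\Delta_J^pV_J$. Passing from $u_J$ to $\mu_J$ moves $O(V_J)$ bars by at most $\Delta_J$. By convexity, the finite part of $\dgm_s(f)$ is thus at distance $O(\Delta_JV_J^{1/p})$ from $\bar\mu_J(f)$. The same holds for $\widehat f$. The infinite bars of $f$ and $\widehat f$ differ by at most $\Delta_{j_0}$, and $\Delta_{j_0}^p+n^{-p}=o(r_n^p/K)$. Lemma \ref{lem:chain} and the definition of $\widehat f$ give
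$$W_p\big(\dgm_s(\widehat f),\dgm_s(f)\big)^p\lesssim\mathcal E(f)+\Delta_J^pV_J+r_n^p/K.$$
Note that $\sum_j2^{-jq}K^{-M}\lesssim1/K$. By Lemma \ref{lem:est} and \eqref{eq:scale},
\begin{equation}\label{eq:master}
\E\,W_p\big(\dgm_s(\widehat f),\dgm_s(f)\big)^p\lesssim r_n^p\Big(\sum_{j_0<j\le J}2^{-jq}\eta_j+K^{-q/(\gamma+3\varepsilon)}+K^{-1}\Big).
\end{equation}
By Lemma \ref{lem:block} and \eqref{eq:budget}, the sum is $O(K^{-c})$ for some $c>0$. This proves (ii).

Under the assumptions of (iii) we have $q>\gamma$, and we choose $\varepsilon$ with $\gamma+3\varepsilon\le q$. By Lemma \ref{lem:comp} and \eqref{eq:budget}, and since $q>1$,
$$\sum_j2^{-jq}\eta_j\lesssim\frac1K+\sum_i\frac{2^{-i}}{B_i}\sum_{j\ge i}2^{-j(q-1)}\lesssim\frac1K+\sum_i\frac{2^{-iq}}{B_i}\lesssim\frac1K.$$
The right-hand side of \eqref{eq:master} is then $O(r_n^p/K)$, which proves (iii).
\end{proof}

\section{Lower bounds}\label{sec:lower}

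This section proves Theorem \ref{thm:lower}. It relies on three lemmas, proved in Appendix \ref{app:lower}. A \emph{complex} is a nonempty finite subcomplex $Z$ of the unit cubical grid of $\R^d$, and $\beta_s(Z)$ is its reduced Betti number. The first lemma turns a complex into a smooth pit.

\begin{lmm}\label{lem:pit}
To each complex $Z$ one can associate a smooth function $\Phi_Z:\R^d\to[-1,0]$, whose derivatives are bounded independently of $Z$. The value $\Phi_Z(y)$ depends only on the part of $Z$ within $\ell^\infty$ distance $1/2$ of $y$, and is $0$ if this part is empty. Moreover, the following holds.

Let $f_0$ be continuous and equal to constants $v_i$ on disjoint closed boxes $E_i$. Let $f=f_0+a\sum_i\Phi_{Z_i}((\cdot-y_i)/r)$, where $a,r>0$ and the $i$-th term is supported in the interior of $E_i$. Then $\dgm_s(f)=D_0\uplus\biguplus_iD_i$, where $D_0$ does not depend on the $Z_i$. Each $D_i$ consists of $\beta_s(Z_i)$ points within $a/20$ of $(v_i-a,v_i)$, and of bars of length at most $a/10$. If $f_0=0$, all the bars of $D_0$ have length at least $a$.
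\end{lmm}

If $r\le1$ and $a=cr^\alpha$ with $c$ small, the sum of the pits belongs to $\Sigma(\alpha,L/2)$. Take $f_0=0$ and $G$ pits with $Z_i=\partial[0,1]^{s+1}$. Then $W_p(\dgm_s(f),\dgm_s(0))^p\gtrsim Ga^p\asymp\int|f|^q$, so Theorem \ref{thm:stab}(i) is sharp. For $r\ll1/N$, we can place $G\asymp r^{-d}$ pits between the design points. This shows that $\cR_{n,s}$ does not tend to $0$ when $p\le d/\alpha$.

\subsection{Smooth signals}

When $\alpha>d$, a construction in the spirit of \citet{Whitney35} gives each pit its own level.

\begin{lmm}\label{lem:stair}
Let $\alpha>d$ and $h=2^{-m}$. There is $f_0\in\Sigma(\alpha,L/2)$ which is constant on each of $G\asymp h^{-d}$ disjoint closed cubes of side $h/3$, with values $v_i$ satisfying $|v_i-v_{i'}|\gtrsim h^\alpha$ for $i\ne i'$.
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Apply Lemma \ref{lem:stair} with $h\asymp n^{-1/(2\alpha+d)}$. Let $r=h/10$ and $a=ch^\alpha$, with $c$ so small that $|v_i-v_{i'}|\ge a$. For $\omega\in\{0,1\}^G$, define $f_\omega\in\Sigma$ by adding a pit in each cube. We take for $Z_i$ a point if $\omega_i=0$, and $\partial[0,1]^{s+1}$ if $\omega_i=1$. Thus $\beta_s(Z_i)=\omega_i$.

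Let $\zeta_i$ be an $O(1/a)$-Lipschitz function on bars, equal to $1$ within $a/20$ of $(v_i-a,v_i)$ and to $0$ beyond $a/10$. These functions have disjoint supports and vanish on bars shorter than $a/2$. Given $\omega$ and $\omega'$, put $\zeta=\sum_i(\omega_i-\omega_i')\zeta_i$. By Lemma \ref{lem:pit}, the sums of $\zeta$ over $\dgm_s(f_\omega)$ and $\dgm_s(f_{\omega'})$ differ by the Hamming distance $|\omega-\omega'|$. By Lemma \ref{lem:approx}, any matching has $O(G)$ pairs on which $\zeta$ does not vanish. Hölder's inequality gives
$$W_p\big(\dgm_s(f_\omega),\dgm_s(f_{\omega'})\big)\gtrsim a\,G^{1/p-1}\,|\omega-\omega'|.$$
If $|\omega-\omega'|=1$, the Kullback--Leibler divergence between the observations is $O(nh^da^2)=O(1)$. By Assouad's lemma \citep[Theorem 2.12]{Tsybakov09}, every estimator of $\omega$ has maximal Hamming risk $\gtrsim G$. Apply this to the $\widehat\omega$ whose diagram is closest to $\widehat D$. We obtain $\cR_{n,s}\gtrsim aG^{1/p}\asymp r_n$.
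\end{proof}

\subsection{Arbitrary smoothness}

For small $\alpha$, we hide each bar behind the parity of about $\log n$ noisy digits. Encoding parity in connectivity is classical in query complexity \citep{DHHM06}. In a planar strip of constant width it cannot be done \citep{BLMS98}, and we use shifted parallel wires instead, an idea related to the grid embeddings of \citet{Ambainis20}.

Call a probability $P$ on $\Z^m$ \emph{balanced} if $\sum_{x_i\in\Z}(-1)^{x_i}P(x)=0$ for every $i$ and all values of the other coordinates. The sum $x_1+\dots+x_m$ is then even with probability $1/2$. We denote by $P_+$ and $P_-$ the conditional laws given that it is even or odd.

\begin{lmm}\label{lem:gadget}
Let $0\le s\le d-1$ and let $m$ be a large power of two. There are a balanced $P$, an integer $w$, and complexes $Z_x$ indexed by the support of $P$, such that:
\begin{itemize}
\item $w=O(1)$ if $d\ge3$, and $w=O(\log^4m)$ if $d=2$;
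\item the $Z_x$ lie in a fixed box, with one side $O(mw)$ and the other sides $O(w)$;
\item this box contains $m$ disjoint cubes of side $w$, called slots, and the part of $Z_x$ in slot $i$ depends only on $x_i$;
\item $Z_x$ does not depend on $x$ outside the slots, nor within distance $1$ of their boundaries;
\item $|\E_{P_+}\beta_s(Z_x)-\E_{P_-}\beta_s(Z_x)|\ge1/w$.
\end{itemize}
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Apply Lemma \ref{lem:gadget} with $m\in[2\log n,4\log n]$. Put $r=(nw^d)^{-1/(2\alpha+d)}$ and $a=cr^\alpha$. The unit cube contains $G\asymp m^{-1}(wr)^{-d}$ disjoint copies of the box, slightly enlarged and scaled by $r$. Start from $f_0=0$ and add in each copy the pit of $Z_x$. We draw the $x$ independently, either all from $P_+$ or all from $P_-$. This defines two priors on $\Sigma$.

\emph{The priors cannot be distinguished.} Given $x$, the observations in the slots of one box have law $\bigotimes_iQ_{i,x_i}$, and the other observations in this box do not depend on $x$. Let $Q_i$ be the law of pure noise in slot $i$. For $c$ small,
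$$\|Q_{i,x_i}-Q_i\|_1\le C\,a\sqrt{n(wr)^d}\le1/e.$$
The signed measure $\nu=P_+-P_-=2(-1)^{\sum x_i}P$ sums to zero along every coordinate line. Expanding the product gives
$$\sum_x\nu(x)\bigotimes_iQ_{i,x_i}=\sum_x\nu(x)\bigotimes_i(Q_{i,x_i}-Q_i).$$
The norm of this measure is at most $2e^{-m}$. The boxes are independent, so the two laws of the whole sample are at distance at most $2Ge^{-m}\to0$.

\emph{The diagrams are far apart.} By Lemma \ref{lem:pit}, every bar has length at least $9a/10$ or at most $a/10$. The number of long bars of degree $s$ is a constant plus the sum of the $G$ independent variables $\beta_s(Z_x)$, each of size $O(mw^d)$. Its two means differ by at least $G/w$. Its standard deviations are $o(G/w)$, since $G$ grows like a power of $n$. Hence there are two sets of signals, with probabilities tending to one under the respective priors, whose numbers of long bars differ by at least $G/(2w)$.

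Matching a long bar with a short one or with the diagonal costs at least $2a/5$. The diagrams of the two sets are therefore at distance $\gtrsim a(G/w)^{1/p}$. An estimator with a much smaller risk would yield a test between the two priors. Thus
\[\cR_{n,s}\gtrsim a(G/w)^{1/p}\gtrsim r_n\,m^{-1/p}\,w^{-C}.\qedhere\]
\end{proof}

\section{Discussion}\label{sec:disc}

In Wasserstein distance, the benchmark for estimating a diagram is the $L^{p-d/\alpha}$ risk of the signal. This benchmark is optimal above the Morse--Sard threshold and suboptimal below it. The gain is only logarithmic, so a plain histogram or least squares fit remains close to optimal. The estimator that realizes the gain is a theoretical construction. It uses the parameters of the model, and we make no claim about its computational cost.

Several cases remain open. For $\alpha=d$, we do not know whether $r_n$ can be improved. For $\alpha<d$, outside the range of Theorem \ref{thm:upper}(iii), the exponent of the logarithmic gain is only known to lie in $(0,1/p]$. For $d=2$, we do not know whether the factor in $\log\log n$ is real. Finally, for $\alpha\le1$, our lower bounds apply to the piecewise Hölder classes of \citet{Hen24a}, which contain a Hölder ball. Our upper bounds are proved for continuous signals only.

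\appendix
\section{Proofs of the lemmas for the upper bounds}\label{app:upper}

\subsection{Proof of Lemma \ref{lem:kernel}}

Fix a smooth $\chi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $\psi_\tau$ be the function $\chi\,\varphi_{\sqrt2\tau}^{1/2}$ normalized in $L^2$, and let $\rho_\tau=\psi_\tau^2$.

Let $\mathsf h_l$ be the Hermite polynomials, orthonormal for $\varphi_1$. The functions
$$e_l(x)=\mathsf h_l\Big(\frac x{\sqrt2\tau}\Big)\,\varphi_{\sqrt2\tau}(x)^{1/2},\qquad l\ge0,$$
form an orthonormal basis of $L^2(\R)$. They satisfy $\mathcal He_l=le_l$, where $\mathcal H=-2\tau^2\partial_x^2+x^2/(8\tau^2)-1/2$. Let $N_\tau$ be a random integer with $\mathbb P(N_\tau=l)=\langle\psi_\tau,e_l\rangle^2$. For every integer $r\ge1$, we have $\E N_\tau^{2r}=\|\mathcal H^r\psi_\tau\|_2^2$.

If $\tau\ge1$, the derivatives of $\psi_\tau$ are bounded uniformly in $\tau$. So $\E N_\tau^r\le\|\mathcal H^r\psi_\tau\|_2\le C_r\tau^{2r}$. If $\tau\le1$, then $\mathcal H^r\psi_\tau$ is supported in $\{1/2\le|x|\le1\}$, because $\mathcal He_0=0$. It is bounded there by $C_r\tau^{-C_r}e^{-1/(32\tau^2)}$, so $\E N_\tau^r\le\E N_\tau^{2r}\le C_r\kappa(\tau)$. In both cases,
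$$\E N_{t_i}^r\le C_r\,\kappa(t_i)\,\Theta^{r-1}.$$
Take the $N_{t_i}$ independent and let $R=(C_1+1)B$. By Rosenthal's inequality, for $r\ge2$,
$$\mathbb P\Big(\sum_iN_{t_i}>R\Big)\le C_rB^{-r}\big(B\Theta^{r-1}+(B\Theta)^{r/2}\big)\le2C_r(\Theta/B)^{r/2}.$$

Let $\Psi=\bigotimes_i\psi_{t_i}$, and let $\widetilde\Psi$ be its projection on the products of basis functions of total degree at most $R$. The probability above equals $\|\Psi-\widetilde\Psi\|_2^2$. Moreover $\|\Psi^2-\widetilde\Psi^2\|_1\le2\|\Psi-\widetilde\Psi\|_2$. As $r$ is arbitrary, it suffices to find $\mathsf k$ with $\mathsf k*\bigotimes_i\varphi_{t_i}=\widetilde\Psi^2$.

We have $\widetilde\Psi^2=P^2\bigotimes_i\varphi_{\sqrt2t_i}$, where $P$ is a polynomial of degree at most $R$ and of Gaussian $L^2$ norm at most $1$. By hypercontractivity \citep[Theorem 5.10]{Janson97}, its Gaussian $L^4$ norm is at most $3^{R/2}$. The Hermite coefficients $(a_l)_{|l|\le2R}$ of $P^2$ thus satisfy $\sum_la_l^2\le9^R$. Differentiating $\varphi_{\sqrt2\tau}=\varphi_\tau*\varphi_\tau$ gives
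$$\mathsf h_l\Big(\frac\cdot{\sqrt2\tau}\Big)\varphi_{\sqrt2\tau}=2^{l/2}\,\Big(\mathsf h_l\Big(\frac\cdot\tau\Big)\varphi_\tau\Big)*\varphi_\tau.$$
So we can take $\mathsf k(z)=\sum_la_l2^{|l|/2}\prod_i\mathsf h_{l_i}(z_i/t_i)\varphi_{t_i}(z_i)$. By the Cauchy--Schwarz inequality, $\|\mathsf k\|_1\le(\sum_la_l^22^{|l|})^{1/2}\le6^R$. \qed

\subsection{Proof of Lemma \ref{lem:chain}}

This is a variant of the multiscale couplings used for empirical measures \citep{DSS13}. Primes refer to $f'$. Let $E_j$ be the least cost of a plan between $\bar\mu_j$ and $\bar\mu'_j$ for the cost function
$$c_j(x,y)=\mathbf 1_{x\ne y}\,\big(\|x-y\|_\infty+4\Delta_j\big)^p.$$
We have $E_{j_0}=0$ and $W_p(\bar\mu_J,\bar\mu_J')^p\le E_J$. It suffices to prove that $E_j\le E_{j-1}+(8\Delta_j)^p\|\bar\pi_j-\bar\pi'_j\|_1$.

Map each bar to the pair formed by its roundings to $T_{j-1}$ and to $T_j$. These two points are within $2\Delta_j$ of each other. Let $\lambda$ be the image of $\bar\pi_j$. It is a plan from $\bar\mu_{j-1}$ to $\bar\mu_j$, and $\|\lambda-\lambda'\|_1\le\|\bar\pi_j-\bar\pi'_j\|_1$. For $x$ off the diagonal, write $\lambda(x,\cdot)=\bar\mu_{j-1}(x)P(x,\cdot)$ with $P(x,\cdot)$ a probability. Let $\vartheta$ be the measure that $\lambda$ sends out of the diagonal.

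Take an optimal plan at level $j-1$. Move the two points of each pair according to $P$ and $P'$, leaving diagonal points fixed.
\begin{itemize}
\item If $x\ne y$, move them independently. Their distance grows by at most $4\Delta_j$. Since $4\Delta_{j-1}=8\Delta_j$, the cost does not increase.
\item A pair $(x,x)$ off the diagonal has mass at most $m=\min(\bar\mu_{j-1}(x),\bar\mu'_{j-1}(x))$. Use a maximal coupling. The mass that separates is at most $\frac m2\|P(x,\cdot)-P'(x,\cdot)\|_1\le\|\lambda(x,\cdot)-\lambda'(x,\cdot)\|_1$. It costs at most $(8\Delta_j)^p$ per unit.
\item Match $\min(\vartheta,\vartheta')$ with itself, and the rest of $\vartheta$ and $\vartheta'$ with the diagonal. This costs at most $(6\Delta_j)^p\|\vartheta-\vartheta'\|_1$.
\end{itemize}
We obtain a plan between $\bar\mu_j$ and $\bar\mu_j'$ of cost at most $E_{j-1}+(8\Delta_j)^p\|\lambda-\lambda'\|_1$. \qed

\subsection{Proof of Lemma \ref{lem:est}}

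Consider vectors $z=(z_{i,l})$, with $j_0<i\le J$ and $1\le l\le B_i$. Apply Lemma \ref{lem:kernel} with the parameter $\tau_i$ for the coordinate $(i,l)$. This is possible because $\sum_iB_i\kappa(\tau_i)\le B$, and we can take $\Theta\lesssim2^{(\gamma+\varepsilon)J}\le K^{1-c}$. Write $\varphi$ and $\rho$ for the two product densities. Then $\|\mathsf k\|_1\le n^{C_0\theta}$, and $\|\mathsf k*\varphi-\rho\|_1$ decreases faster than any power of $K$.

Let $F$ be a rule and $A'$ an array. Let $F(A';z)$ be the output of $F$ when its $l$-th reading of level $i$, concerning a variable $v$, is answered by $A'_v+c_2\Delta_iz_{i,l}$. No variable is read twice. So the noise met at each reading is independent of the past, and its law depends only on the level. Consequently,
$$\E F(Y;z)=\int F(U;z+z')\varphi(z')\,dz',\qquad\E F(A)=\int F(U;z)\rho(z)\,dz.$$
Define $\widehat F=\int F(Y;z)\mathsf k(z)\,dz$. Then $\E\widehat F=\int F(U;z)(\mathsf k*\varphi)(z)\,dz$, so
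$$\|\E\widehat F-\E F(A)\|_1\le K^C\|\mathsf k*\varphi-\rho\|_1,\qquad\|\widehat F\|_1\le K^Cn^{C_0\theta}.$$

Put $\widehat\pi_j=\sum_r\widehat F_r$. There are at most $K^Ch^{-d}$ rules, and $h^{-d}\le K^CV_j$. The bias is therefore $O((\eta_j+K^{-M})V_j)$.

Rules with distant base points use disjoint sets of variables. So each $\widehat F_r$ is independent of all but $K^C$ others. By the Cauchy--Schwarz inequality,
$$\E\|\widehat\pi_j-\E\widehat\pi_j\|_1\le|\Omega_j|^{1/2}\big(\E\|\widehat\pi_j-\E\widehat\pi_j\|_{\ell^2}^2\big)^{1/2}\le K^Ch^{-(\alpha+d)/2}n^{C_0\theta}\le K^CV_j\,h^{(d-\alpha)/2}n^{C_0\theta}.$$
By the choice of $\theta$, this is $o(K^{-M}V_j)$. \qed

\subsection{Proof of Lemma \ref{lem:block}}

For a large number $\ell\le K^C$, let
$$\Omega_j=\{(b,t)\in T^2:\ |b|\le L+1,\ 0<t-b\le\ell\Delta_j\}.$$
The filtration $G$ is $O(\Delta_j)$-interleaved with the sublevel sets of $f$. By Lemma \ref{lem:approx}, and since $d>\alpha$,
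\begin{equation}\label{eq:long}
\pi_j(\Omega_j^c)\lesssim(\ell\Delta_j)^{-d/\alpha}\lesssim V_j/\ell.
\end{equation}

\noindent\emph{Step 1: endpoints.} We claim that if $\Gamma$ is a union of $m$ closed cells, of any dimensions, of the grid of level $j$, then $G\cap\Gamma$ has $O(m)$ endpoints. By Lemma \ref{lem:end}, we may assume that $\Gamma$ is a single cell. By (SA) and Lemma \ref{lem:end}, the restrictions of $u_{j-1}$ and $u_j$ to $\Gamma$ have $O(1)$ endpoints. In particular, the Betti numbers of $G_t\cap\Gamma$ are bounded.

Suppose that $t$ is at distance more than $5\Delta_j$ from these endpoints. We show that $H_*(G_t\cap\Gamma)\to H_*(G_{t^+}\cap\Gamma)$ is bijective. It is injective, because the map from $t$ to the next index in the same grid as $t$ is an isomorphism. It is surjective, because the map to $t^+$ from the previous index in the same grid as $t^+$ is an isomorphism. So the homology changes at $O(1)$ indices, which proves the claim.

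\medskip\noindent\emph{Step 2: bars in a window.} Let $(C_\tau)_{\tau\in T}$ be an increasing family of chain complexes with finite-dimensional homology. Let $\nu(b,t)$ be the number of its bars of degree $s$ with both endpoints in $[b,t]$. The multiplicity of the bar $(b,t)$ is
\begin{equation}\label{eq:incexc}
\nu(b,t)-\nu(b^+,t)-\nu(b,t^-)+\nu(b^+,t^-).
\end{equation}
Consider the \emph{window module} $(H_s(C_\tau/C_{b^-}))_{b\le\tau\le t}$. It is an extension of the kernel of $H_{s-1}(C_{b^-})\to H_{s-1}(C_\tau)$ by the cokernel of $H_s(C_{b^-})\to H_s(C_\tau)$. The kernel increases with $\tau$, so it is a free module and the extension splits. The cokernel consists of the bars born in the window.

Write $\mathrm g(\mathbb V)$ for the number of bars of a module $\mathbb V$. For the window module, we conclude that $\mathrm g(\mathbb V)$ is at most the number of endpoints of $C$ in $[b,t]$, and that $\nu(b,t)=\mathrm g(\mathbb V)-\dim\mathbb V_t$.

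The number $\mathrm g$ is the minimal number of generators of a graded module over a polynomial ring in one variable. It is therefore subadditive in extensions, and it does not increase on passing to submodules or quotients. The same is true of $\dim\mathbb V_t$, which is at most $\mathrm g(\mathbb V)$. For an exact sequence $\mathbb A\to\mathbb V\to\mathbb V'\to\mathbb A'$, the values of $\mathrm g-\dim(\cdot)_t$ on $\mathbb V$ and $\mathbb V'$ thus differ by at most $2\mathrm g(\mathbb A)+2\mathrm g(\mathbb A')$.

\medskip\noindent\emph{Step 3: cutting into blocks.} Let $S$ be the largest power of two such that $S\le K^{3M}$ and $\binom{d+k}{d}(S+2)^d\le\min(B_{j-1},B_j)$. Put $\ell=S^{1/3}$, which tends to infinity by \eqref{eq:budget}. Cut the cube into blocks $E$ of side $Sh_j$, and let $\Gamma$ be the union of their boundaries. By excision,
$$H_s(G_t,G_t\cap\Gamma)=\bigoplus_EH_s(G_t\cap E,G_t\cap\partial E).$$
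Let $\pi^E$ be the diagram of the summand indexed by $E$. It has $O(S^d)$ bars, by Step 1 and the exact sequence of the pair. The rule attached to $E$ reads the variables of levels $j-1$ and $j$ whose cubes meet $E$. It returns the restriction of $\pi^E$ to $\Omega_j$. The budgets are respected by the choice of $S$.

The chain complexes of $G\cap\Gamma$, of $G$ and of the pair $(G,G\cap\Gamma)$ form a short exact sequence, and so do their quotients by the index $b^-$. By Step 2, the counts $\nu(b,t)$ for $\pi_j$ and for $\sum_E\pi^E$ differ by at most four times the number of endpoints of $G\cap\Gamma$ in $[b,t]$. There are $O(V_j/S)$ such endpoints in total, and each lies in $O(\ell^2)$ windows of length at most $\ell\Delta_j$. With \eqref{eq:incexc} and \eqref{eq:long}, this gives $\eta_j\lesssim\ell^2/S+1/\ell\asymp S^{-1/3}$. \qed

\subsection{Proof of Lemma \ref{lem:comp}}

We count components by truncated exploration, as in \citet{CRT05}, with a cost adapted to the two levels that matter for a bar. Put $\ell=K^M$ and $S=K^{2M}$, and define $\Omega_j$ as in the previous proof.

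\medskip\noindent\emph{Step 1: reduction to a graph.} Since $k=0$, each $G_t$ is a union of closed cubes of level $j$. For such a cube $Q$, let $g(Q)=\min\{t\in T:Q\subset G_t\}$. For $i\le j$, let $a_i(Q)$ be the value of $u_i$ in the interior of $Q$. Then $g(Q)$ is determined by $a_{j-1}(Q)$ and $a_j(Q)$. It is within $4\Delta_j/3$ of the values of $f$ on $Q$, so
\begin{equation}\label{eq:cert}
|g(Q)-a_i(Q)|<2\Delta_i\qquad(j_0\le i\le j).
\end{equation}
For $s=0$, consider the graph whose vertices are the cubes, two cubes being adjacent if they meet. Then $\pi_j$ is the finite part of the degree $0$ diagram of the induced subgraphs $\{g\le t\}$.

For $s=d-1$, Alexander duality identifies $H_{d-1}(G_t)$ with the reduced $H^0$ of $\R^d\setminus G_t$, naturally in $t$. The components of this complement are those of the graph on $\{g>t\}$ in which cubes are adjacent if they share a facet, with one more vertex for the exterior. Up to the map $(b,t)\mapsto(-t,-b)$, $\pi_j$ is then the finite part of the degree $0$ diagram of $-g$, the exterior having value $-\infty$. The argument below applies to $-g$ and $-T$ in the same way, components containing the exterior being never counted. We write it for $s=0$.

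For $b\le t$ in $T$, let $N(b,t)$ be the number of components of $\{g\le t\}$ on which the minimum of $g$ is $b$. This is the number of bars born at $b$ and alive at $t$. Hence
$$\pi_j(b,t)=N(b,t^-)-N(b,t)\qquad(b<t).$$

\noindent\emph{Step 2: the cost of a comparison.} To compare $g(Q)$ with $t$, read $a_{j_0}(Q),a_{j_0+1}(Q),\dots$ in turn. Stop at the first $i$ with $|a_i(Q)-t|>2\Delta_i$, or at $i=j$. By \eqref{eq:cert}, this decides whether $g(Q)$ is less than, equal to, or greater than $t$.

Let $\omega_t(Q)$ be the sum of $1/B_i$ over the levels $i>j_0$ that are read. Level $i$ is read only if $|a_{i-1}(Q)-t|\le4\Delta_i$, which holds for $O(2^{j-i})$ values of $t\in T$. For a set $\mathcal S$ of cubes, let $\omega_t(\mathcal S)=\sum_{Q\in\mathcal S}\sum_{Q'}\omega_t(Q')$, where $Q'$ runs over $Q$ and its neighbours. Write $\omega_t^*$ for the value on the set of all cubes. Then
\begin{equation}\label{eq:cost}
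\sum_{t\in T}\omega_t^*\lesssim V_j\sum_{j_0<i\le j}\frac{2^{j-i}}{B_i}.
\end{equation}
Call $\mathcal S$ \emph{$t$-light} if $\omega_t(\mathcal S)\le1/2$, and \emph{$t$-heavy} otherwise. A family of disjoint $t$-heavy sets has at most $2\omega_t^*$ members.

\medskip\noindent\emph{Step 3: the rules.} Let $\widetilde N(b,t)$ be the number of components counted in $N(b,t)$ that are $b$-light, $t$-light and have at most $S$ cubes. There is one rule for each triple $(Q,b,t)$ with $0\le t-b\le\ell\Delta_j$ and $|b-a_{j_0}(Q)|\le\ell\Delta_j+2\Delta_{j_0}$. This makes at most $K^C$ rules per cube.

The rule explores the component of $Q$ in $\{g\le t\}$, comparing each cube found, and its neighbours, with $b$ and $t$. It keeps track of the two costs $\omega_b$ and $\omega_t$. It returns $0$ as soon as one of them would exceed $1/2$, or more than $S$ cubes are found. It therefore reads at most $B_i$ variables of level $i$. If the component is counted in $\widetilde N(b,t)$ and $Q$ is its first cube in lexicographic order, the rule returns $\delta_{(b,t^+)}-\delta_{(b,t)}$, restricted to $\Omega_j$. Otherwise it returns $0$. The sum of the outputs at $(b,t)\in\Omega_j$ is $\widetilde N(b,t^-)-\widetilde N(b,t)$.

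\medskip\noindent\emph{Step 4: the error.} Write $N=\widetilde N+N_1+N_2$, where $N_1$ counts the $b$-heavy components. The components counted in $N_2$ are $t$-heavy or have more than $S$ cubes. For fixed $t$, they are disjoint as $b$ varies. If $t-b\le\ell\Delta_j$, their cubes satisfy $g\in[t-\ell\Delta_j,t]$. Hence
$$\sum_{0\le t-b\le\ell\Delta_j}N_2(b,t)\lesssim\sum_t\omega_t^*+\ell V_j/S.$$

A $b$-heavy component may persist for a long time, so for $N_1$ we bound the variation in $t$. Fix $b$. Call a component counted in $N_1(b,t)$ \emph{new} if it contains no component counted in $N_1(b,t^-)$. It then contains no component counted at any earlier time, since the intermediate components would be $b$-heavy with minimum $b$. Two components at different times are nested or disjoint. So the new components, over all $t$, are disjoint, and there are at most $2\omega_b^*$ of them.

The increase $N_1(b,t)-N_1(b,t^-)$ is at most the number of new components at time $t$. As $N_1(b,\cdot)$ is nonnegative and starts from $0$, its total variation is at most $4\omega_b^*$. Together with \eqref{eq:long}, the total error is
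$$O\Big(\sum_t\omega_t^*+\ell V_j/S+V_j/\ell\Big),$$
and \eqref{eq:cost} concludes the proof. \qed

\section{Proofs of the lemmas for the lower bounds}\label{app:lower}

\subsection{Proof of Lemma \ref{lem:pit}}

Let $\Phi^0$ be the function $8\dist_\infty(\cdot,Z)-2$, truncated to $[-1,0]$. For $-1\le t<0$, its sublevel set is an $\ell^\infty$ neighbourhood of $Z$ of radius less than $1/4$, which deformation retracts onto $Z$. On a box containing its support, its reduced diagram of degree $s$ is therefore made of $\beta_s(Z)$ copies of $(-1,0)$.

Let $\Phi_Z$ be the convolution of $\Phi^0$ with a fixed smooth probability density supported in $[-1/160,1/160]^d$. Then $\|\Phi_Z-\Phi^0\|_\infty\le1/20$, and $\Phi_Z=-1$ on $Z$. Let $D_i$ be the reduced diagram of degree $s$ of $f$ on $E_i$. By bottleneck stability, it has the stated form.

Let $z_i$ minimize $f$ on $E_i$, so that $f(z_i)=v_i-a$. Put $F_t=\{f\le t\}$ and $F^0_t=\{f_0\le t\}\cup\{z_i:v_i-a\le t\}$. For $t<v_i$, the set $F_t\cap E_i$ is open and closed in $F_t$. For $t\ge v_i$, it is the whole box, which is contained in $F^0_t$. The inclusions thus induce an isomorphism of modules
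$$H_s(F^0_t)\oplus\bigoplus_i\widetilde H_s(F_t\cap E_i)\longrightarrow H_s(F_t).$$
The diagram $D_0$ of $F^0$ does not depend on the positions of the $z_i$ in the boxes. If $f_0=0$, its bars are $(-a,0)$ and $(-a,\infty)$, in degree $0$. \qed

\subsection{Proof of Lemma \ref{lem:stair}}

Choose $\varepsilon>0$ with $\alpha(1-\varepsilon)>d$. For $0\le\nu<m$, put $g_\nu=c\,2^{(1-\varepsilon)\nu}h$. The $\nu$-th binary digit of $\lfloor x/h\rfloor$ is constant between consecutive points of $2^\nu h\Z$. By mollifying it, we get a function $\chi_\nu$ that agrees with it at distance more than $g_\nu$ from $2^\nu h\Z$ and has $\alpha$-Hölder norm $O(g_\nu^{-\alpha})$. Define
$$f_0(x)=c'h^\alpha\sum_{l=1}^d\ \sum_{\nu=0}^{m-1}2^{\nu d+l-1}\chi_\nu(x_l).$$
Its Hölder norm is at most $Cc'c^{-\alpha}\sum_\nu2^{\nu(d-\alpha(1-\varepsilon))}$, which is at most $L/2$ if $c'$ is small.

Call $i\in\{0,\dots,2^m-1\}$ good if, for every $\nu$, the middle third of $[ih,(i+1)h]$ is at distance more than $g_\nu$ from $2^\nu h\Z$. A given $\nu$ excludes no index if $g_\nu<h/3$. Otherwise it excludes a proportion $O(g_\nu/(2^\nu h))=O(c2^{-\varepsilon\nu})$. For $c$ small, half of the indices are good.

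On a product of $d$ good middle thirds, $f_0/(c'h^\alpha)$ is the integer obtained by interleaving the binary digits of the $d$ indices. These integers are distinct. \qed

\subsection{Proof of Lemma \ref{lem:gadget}}

\emph{The case $d\ge3$.} Let $P$ be uniform on $\{0,1\}^m$. It is balanced. Along the edges of $4\Z^3$, draw two disjoint parallel paths through a row of $m$ slots. In slot $i$, they go straight if $x_i=0$, and they exchange their positions, one passing over the other, if $x_i=1$. Outside the slots, join each right end to the corresponding left end by disjoint paths. The resulting complex $\mathcal L_x$ consists of two circles if $\sum x_i$ is even, and of one circle otherwise.
\begin{itemize}
\item For $s\in\{0,1\}$, take $Z_x=\mathcal L_x$.
\item For $2\le s\le d-3$, take $Z_x=\mathcal L_x\times\partial[0,1]^s$. By the Künneth formula, $\beta_s(Z_x)$ is the number of circles.
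\item For $s\in\{d-2,d-1\}$, fix a grid box containing the $2$-neighbourhoods of all the $\mathcal L_x$. Take for $Z_x$ the set of its points at $\ell^\infty$ distance at least $1$ from $\mathcal L_x$. By Alexander duality, $\beta_s(Z_x)$ is again the number of circles.
\end{itemize}
In each case, the two expectations differ by $1$.

\medskip\noindent\emph{The case $d=2$: the distribution.} Write $m=2^l$, $W=l^4$, $S_0=0$ and $S_i=x_1+\dots+x_i$. We first construct a balanced $P$ such that
\begin{equation}\label{eq:walk}
P\big(\max_i|S_i|\le W\big)\ge1/2.
\end{equation}
Let $\mathsf Ax\in\R^m$ be the vector made of $S_m$ and of the numbers $S_{(a+b)/2}-(S_a+S_b)/2$, for the dyadic intervals $[a,b]\subset[0,m]$ of length at least $2$. Reconstructing the $S_i$ one generation at a time shows that $\mathsf A$ is invertible and that $\max_i|S_i|\le(l+1)\|\mathsf Ax\|_\infty$. Each basis vector $e_i$ affects one interval per generation, so $\|\mathsf Ae_i\|_2^2=1+l/4$.

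Let $\Psi$ be the unit vector of $\ell^2(\Z^m)$ proportional to $\exp(-\|\mathsf Ax\|_2^2/(4l^3))$. By Poisson summation, a Gaussian sum over a shifted lattice is largest for the zero shift \citep{Bana93}. Under the law $\Psi^2$, this gives $\E e^{\langle y,\mathsf Ax\rangle}\le e^{l^3\|y\|_2^2/2}$ for all $y$. Hence $\|\mathsf Ax\|_\infty\le l^{5/2}$, and so $\max_i|S_i|\le W$, with probability at least $1-2me^{-l^2/2}$.

Let $\Pi_i$ be the orthogonal projection of $\ell^2(\Z^m)$ that keeps the frequencies $|\theta_i|<\pi/2$ in the $i$-th coordinate. On each line parallel to $e_i$, $\Psi$ is proportional to $e^{-\lambda(x_i-x^*)^2}$ for some real $x^*$, with $\lambda\le l^{-2}$. By Poisson summation again, the frequencies $\pi/2\le|\theta_i|\le\pi$ carry a fraction $O(e^{-1/\lambda})$ of its energy. The $\Pi_i$ commute, so $\Psi'=\Pi_1\cdots\Pi_m\Psi$ satisfies $\|\Psi-\Psi'\|_2^2\lesssim me^{-l^2}\to0$.

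Thus $P=|\Psi'|^2/\|\Psi'\|_2^2$ satisfies \eqref{eq:walk} for large $m$. Multiplication by $(-1)^{x_i}$ shifts the frequency $\theta_i$ by $\pi$. So $\Psi'$ and $(-1)^{x_i}\Psi'$ are orthogonal on each line parallel to $e_i$, which means that $P$ is balanced.

\medskip\noindent\emph{The case $d=2$: the complexes.} By \eqref{eq:walk}, there is an integer $y_0\in[-W,W]$ for which the event
$$\mathcal A=\{\max_i|S_i|\le W,\ S_m=y_0\}$$
has probability at least $1/(4W+2)$.

Place $m$ slots in a row. Between consecutive slots, and at both ends, draw horizontal wires at the heights $-W,\dots,W$, entering the slots by two units. In slot $i$, join the left wire at height $y$ to the right wire at height $y+x_i$, whenever both exist. Each connection has one vertical segment, and these segments are staggered so that the connections are disjoint. This fits in a slot of side $w=O(W)$, and we take $w\ge2W+1$. Finally, join the right end at height $y_0$ to the left end at height $0$ by a path around the row. This defines $Z_x$.

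All wires but the last run from left to right, so any cycle must use the last one. Therefore $\beta_1(Z_x)=\mathbf 1_{\mathcal A}(x)$. The event $\mathcal A$ fixes the parity of $S_m$. So it has probability $0$ under one of $P_\pm$, and at least $1/(2W+1)$ under the other. This settles $s=1$.

The Euler characteristic of $Z_x$ is a sum of bounded functions that each depend on a single $x_i$. It has the same mean under $P_+$ and $P_-$, because $P$ is balanced. The means of $\beta_0$ thus differ by the same amount as those of $\beta_1$. \qed

\end{document}
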